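\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\def\RR{\mathbb R}
\def\Sph{\mathbb S^{n-1}}
\def\EE{\mathbb E}
\def\PP{\mathbb P}
\def\cN{\mathcal N}
\def\Lip{{\rm Lip}}
\def\eps{\varepsilon}

\begin{document}

\title[Lipschitz boundaries under Steiner symmetrization]
{Lipschitz boundaries under multiple\\Steiner symmetrizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fewer than $2n^2$ Steiner symmetrizations turn any compact subset of
$\RR^n$ of positive volume into a Lipschitz domain. After $k$
symmetrizations in random directions, the slope of the boundary over
the sphere is at most of order $1/k$, and in the worst case no choice of
directions does better.
\end{abstract}
\maketitle

Steiner symmetrization never increases perimeter~\cite{S,CCF}. When
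repeated, it can also create regularity that the initial set did not
have. Burchard and Chambers proved that symmetrization along any $n$
linearly independent directions leaves a compact subset of $\RR^n$
with finite perimeter~\cite{BC}. A set of finite perimeter, however,
may still have cusps, overhangs, and lower-dimensional fins.

We ask how much regularity finitely many symmetrizations can force on
an arbitrary set, and find that the answer is a Lipschitz boundary.
Let $n\ge 2$, and let $B_\rho$ be the closed ball of radius $\rho$
about the origin. A non-empty compact set $A$ is {\bf star-shaped with
respect to $B_\rho$} if it contains every segment that joins one of
its points to a point of $B_\rho$. For $\rho>0$ this implies that
$$
A=\{tz: z\in\Sph,\ 0\le t\le e^{h(z)}\}
$$
for a Lipschitz function $h$, which we call the {\bf profile} of $A$.
In particular, $A$ is the closure of a Lipschitz domain. Steiner
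symmetrization is known to preserve this class of sets (see
\cite[Section 5]{MSY} and the references there). Our main result says
that a bounded number of steps leads into it.

\begin{thm}[Lipschitz regularity]\label{thm:lip}
Let $0<r\le R$ and $N=2n^2-1$. There exist unit vectors
$u_1,\dots,u_N$ and a radius $\rho>0$ such that
$S_{u_N}\dots S_{u_1}A$ is star-shaped with respect to $B_\rho$ for
every compact set $A\subset B_R$ whose volume is at least that of $B_r$.
\end{thm}

The coordinate directions come close. After these $n$ steps, the outer
normal $\nu$ at a boundary point $x$ satisfies $x_a\nu_a\ge 0$ in each
coordinate, so $x\cdot\nu\ge\min_a|x_a|$. The singularities are
thereby confined to the coordinate hyperplanes. The difficulty is to
remove them, since a further symmetrization can carry them to new
places.

Simple examples show the limits of the theorem. Polytopes remain
polytopes, so one cannot reach a $C^1$ boundary. At least $n$ steps
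are needed: fewer steps preserve the projection onto some line, and
all such projections are disconnected for a union of small balls at
the vertices of a simplex. Finally, the directions must depend on
$R/r$. A given finite sequence maps a centered $(n-1)$-dimensional
disk to another flat set of dimension $n-1$. If a sufficiently small
centered ball is attached to the disk, the result is that ball with a
null set protruding from it.

The next question is how fast the boundary flattens out. Write
$\Lip(A)$ for the Lipschitz constant of the profile in the geodesic
distance. It is the tangent of the largest angle between the normal
and the radial direction. We control it through
$$
\Lambda(A)=\bigl(R(A)^2/\rho(A)^2-1\bigr)^{1/2}\,,
$$
where $R(A)=\max_{x\in A}|x|$, and $B_{\rho(A)}$ is the largest
centered ball with respect to which $A$ is star-shaped. If there is no
such ball of positive radius, we set $\Lambda(A)=\infty$. We will see
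that $\Lip(A)\le\Lambda(A)$.

\begin{thm}[Random directions]\label{thm:random}
Let $A\subset B_R$ be a compact set with the volume of $B_r$, where
$r>0$. Let $A_k=S_{U_k}\dots S_{U_1}A$, where the $U_j$ are
independent and uniformly distributed on $\Sph$. Then
\begin{equation}\label{eq:random}
\PP\bigl(\Lambda(A_k)>\beta\bigr)\ \le\ Ce^{-c\beta k}
\qquad (0<\beta\le 1,\ k\ge1)\,,
\end{equation}
where $c,C>0$ depend only on $n$ and $R/r$. In particular, $A_k$
almost surely has a Lipschitz profile from some step on, and
$\EE\min\{1,\Lambda(A_k)\}=O(1/k)$.
\end{thm}

\begin{thm}[Optimality of the rate]\label{thm:lower}
There is a constant $c_n>0$ with the following property. For every
$k\ge1$ and $\eps>0$ there exists a compact set $A$ with
$B_1\subset A\subset B_{1+\eps}$ and $\Lambda(A)\le1$ such that
$$
\Lip(S_{u_k}\dots S_{u_1}A)\ \ge\ \frac{c_n}{k}
$$
for all unit vectors $u_1,\dots,u_k$.
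\end{thm}

Random Steiner symmetrals are known to converge to a ball in Hausdorff
distance and in symmetric difference~\cite{Ma,VS,V}, with power-law
bounds for non-convex sets~\cite{BF,BC}. For related recent work
see~\cite{KS,U}. Those distances give no control on the normals, except for convex
bodies. In the convex case, Klartag showed that
$O(n^4\log^2(1/\eps))$ suitable steps reach distance $\eps$ from the
ball~\cite{K}, and Coupier and Davydov treated random
directions~\cite{CD}. Theorem~\ref{thm:random} shows that an arbitrary
compact set of positive volume eventually becomes nearly spherical in
the $W^{1,\infty}$ sense used by Fuglede~\cite{F}, and
Theorem~\ref{thm:lower} shows that this takes much longer without
convexity.

The rate $1/k$ has a geometric explanation. Near a ball, $S_u$ acts
much like averaging the profile with its mirror image, which is the
linear process studied in~\cite{K}. Averaging need not reduce the
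largest slope. What reduces a slope $\beta$ is a nonlinear effect in a
band of width about $\beta$ around the equator $u^\perp$, and it takes
about $1/\beta$ steps to meet such a band.

\medskip
Some notation is needed. We write $B=B_1$, and $\omega_n$ for its
volume. For a unit vector $u$, let $P_u$ be the orthogonal projection
onto $u^\perp$ and $\sigma_u$ the reflection at $u^\perp$. The
{\bf Steiner symmetral} $S_uA$ of a compact set $A$ meets each line
$L$ parallel to $u$ in the closed segment, centered on $u^\perp$,
whose length is the measure of $A\cap L$. This segment is empty
exactly when $A\cap L$ is empty. The map $S_u$ preserves volume and
inclusions, fixes centered balls, and commutes with dilations and with
decreasing intersections of compact sets. If $S_vA=A$ and $u\perp v$,
then $S_uA$ is again fixed by $S_v$, because the slices perpendicular
to $v$ remain nested. We also have
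\begin{equation}\label{eq:sum}
S_uA+S_uA'\ \subset\ S_u(A+A')\,,
\end{equation}
see~\cite[Eq.~(2)]{BC}. Applied to $(1-t)A$ and $tB_\rho$, this shows
that $S_u$ preserves star-shapedness with respect to $B_\rho$ for each
$\rho\ge0$. Hence $\Lambda(S_uA)\le\Lambda(A)$.

Most of the work will be done with {\bf polyhedra}, that is, finite
unions of $n$-dimensional simplices. The symmetral of a polyhedron
differs by a null set from the closure of its interior, which is a
polyhedron. When working with polyhedra, we always replace it by this
closure. Every compact set $A$ is a decreasing intersection of
polyhedra $A^i$ that contain it in their interiors. By
Eq.~\eqref{eq:sum}, the modified iterated symmetrals of $A^i$ still
contain those of $A$, and they decrease to them as $i\to\infty$.

A {\bf boundary element} of a polyhedron $A$ is a pair $(x,\nu)$,
where $x$ lies in a closed $(n-1)$-dimensional face of $\partial A$
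and $\nu$ is the outer unit normal of that face. We denote the set of
boundary elements by $\cN(A)$. A non-empty polyhedron is star-shaped
with respect to $B_\rho$ if and only if $x\cdot\nu\ge\rho$ on
$\cN(A)$, since this says that rays from $B_\rho$ can cross the
boundary only outward. The same criterion holds, almost everywhere,
for sets with a Lipschitz profile $h$, where
$x\cdot\nu=e^h(1+|\nabla h|^2)^{-1/2}$. Therefore
\begin{equation}\label{eq:lip}
1+\Lip(A)^2\ \le\ 1+\Lambda(A)^2\ \le\
e^{2(\max h-\min h)}\bigl(1+\Lip(A)^2\bigr)\,.
\end{equation}

The first lemma is a pointwise form of the classical computation
behind Steiner's perimeter inequality~\cite{S,CCF}.

\begin{lem}\label{lem:chord}
Let $A$ be a polyhedron, $(x,\nu)\in\cN(S_uA)$, and $L=x+\RR u$. Then
$(x\cdot u)(\nu\cdot u)\ge0$, and there are
$(x_1,\nu_1),\dots,(x_m,\nu_m)\in\cN(A)$ with $x_i\in L$ and weights
$w_i>0$ such that
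\begin{equation}\label{eq:chord}
P_u\nu=\sum_i w_i\nu_i\,,\qquad
x\cdot\nu=\sum_i w_i\,x_i\cdot\nu_i\,,\qquad \sum_i w_i\ge1\,.
\end{equation}
If $\nu\perp u$, one can take $m=1$, $\nu_1=\nu$, and $w_1=1$.
Otherwise one can arrange that $m$ is even, the $x_i$ are ordered in
the direction of $u$,
$$
w_i\,\nu_i\cdot u=\tfrac12(-1)^i|\nu\cdot u|\,,
$$
and the segments $[x_1,x_2],[x_3,x_4],\dots$ cover the part of $L$ in
the interior of $A$.
\end{lem}

\begin{proof}
The sign condition is clear. Cut $u^\perp$ into finitely many convex
cells such that over the interior of each cell, $A$ is bounded by the
graphs of affine functions $t_1<\dots<t_m$, with $m\ge0$ even. There
$S_uA$ is bounded by the graphs of $\pm\ell/2$, where
$\ell=\sum(-1)^it_i$. The outer normals satisfy
$$
\frac{\nu_i}{|\nu_i\cdot u|}=(-1)^i(u-\nabla t_i)\,,\qquad
\frac{\nu}{|\nu\cdot u|}=\pm u-\tfrac12\nabla\ell\,.
$$
With $w_i=|\nu\cdot u|/(2|\nu_i\cdot u|)$, the two identities in
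Eq.~\eqref{eq:chord} follow by summation. Moreover,
$$
\sum_i w_i\ \ge\ \Bigl|\sum_i w_i\bigl(P_u\nu_i+|\nu_i\cdot u|\,u\bigr)\Bigr|
\ =\ \bigl|P_u\nu+\tfrac m2|\nu\cdot u|\,u\bigr|\ \ge\ 1\,.
$$
The remaining faces of $S_uA$ are parallel to $u$ and lie over walls
between cells. At a generic point of such a face, $\ell$ jumps down
when the wall is crossed in the direction of $\nu$. Some subinterval
of $L$ then has $A$ on the inner side only, so it meets a face of $A$
with outer normal $\nu$. This proves the lemma on a dense subset of
$\cN(S_uA)$. Only finitely many choices of normals and weights occur,
and the general case follows by taking limits.
\end{proof}

We call the elements $(x_i,\nu_i)$ the {\bf parents} of $(x,\nu)$.

\begin{lem}\label{lem:rules}
Let $A\subset B_R$ be a polyhedron that is star-shaped with respect to
the origin, and let $c>0$. An element $(x,\nu)\in\cN(S_uA)$ and its
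parents have the following properties.
\begin{enumerate}
\item[(a)] If $x_i\cdot\nu_i\ge c|\nu_i\cdot w|$ for all $i$ and some
vector $w$, then $x\cdot\nu\ge c|\nu\cdot P_uw|$. In particular, if
$x_i\cdot\nu_i\ge c|P_v\nu_i|$ for all $i$ and some unit vector $v$,
then $x\cdot\nu\ge c\,|u\cdot v|\,|P_u\nu|$.
\item[(b)] $x\cdot\nu\ge\frac12|\nu\cdot u|\,x_i\cdot\nu_i$ for each $i$.
\item[(c)] If $x\cdot\nu\ge c|P_u\nu|$, then
$|x\cdot u|\le(1+2R/c)\,x\cdot\nu$.
\end{enumerate}
\end{lem}

\begin{proof}
The first part of (a) follows from Eq.~\eqref{eq:chord}. For the
second part, note that $P_u(v^\perp\cap B)$ contains the ball of
radius $|u\cdot v|$ in $u^\perp$. Claim (b) holds because
$w_i\ge|\nu\cdot u|/2$ and all terms $x_i\cdot\nu_i$ are nonnegative.
For (c), add the inequalities
$|x\cdot u||\nu\cdot u|\le x\cdot\nu+R|P_u\nu|$ and
$|x\cdot u||P_u\nu|\le R|P_u\nu|$.
\end{proof}

Theorem~\ref{thm:lip} will be proved by induction on the dimension.
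Regularizing the slices perpendicular to an axis leaves two kinds of
singularities: those near the axis, where the slices are tiny, and
those on the equator. The next lemma removes the first kind by tilting
the axis through a rapidly increasing sequence of small angles.

\begin{lem}\label{lem:axis}
Given $0<\eta\le R$ and a unit vector $v_0$, there exist $\eps_0>0$
and unit vectors $v_1,\dots,v_{n-1}$ with the following property. Let
$A=S_{v_0}A$ be a polyhedron with $B_\eta\subset A\subset B_R$.
Suppose that, for some $c_0>0$, its boundary elements satisfy
\begin{equation}\label{eq:slices}
P_{v_0}x\cdot P_{v_0}\nu\ \ge\
\begin{cases}
c_0|P_{v_0}\nu| & \text{if } |P_{v_0}x|>\eps_0\,,\\
0 & \text{otherwise}\,.
\end{cases}
\end{equation}
Then $x\cdot\nu\ge c|P_{v_{n-1}}\nu|$ on
$\cN(S_{v_{n-1}}\dots S_{v_1}A)$, where $c>0$ depends only on $n$,
$\eta$, $R$, and $c_0$.
\end{lem}

\begin{proof}
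Let $e_1,\dots,e_{n-1}$ be an orthonormal basis of $v_0^\perp$. For a
small $\vartheta>0$, set $\eps_0=\vartheta^n$ and
$$
\tau_j=\vartheta^{n-j}\,,\qquad
v_j=(1-\tau_j^2)^{1/2}v_{j-1}+\tau_je_j\,,\qquad
\eps_j=\eps_{j-1}+R\tau_j
$$
for $1\le j<n$. We fix $\vartheta$ so small that $\eps_{n-1}\le\eta/4$
and $\eta\tau_j>2\eps_{j-1}$ for all $j$. Let
$T_j=\{x:|P_{v_j}x|\le\eps_j\}$, let $W_j$ be the span of
$v_0,\dots,v_j$, and let $A_j=S_{v_j}\dots S_{v_1}A$. We claim that on
$\cN(A_j)$,
\begin{align}
x\cdot\nu&\ \ge\ c\,|P_{v_j}\nu| &&\text{if } x\notin T_j\,,
\label{eq:out}\\
x\cdot\nu&\ \ge\ c\,|\nu\cdot w|\quad\text{for all } w\in W_j\cap B
&&\text{if } x\in T_j\,,\label{eq:in}
\end{align}
where $c>0$ may decrease from step to step. Since $W_{n-1}=\RR^n$,
this will prove the lemma.

For $j=0$, write
$x\cdot\nu=P_{v_0}x\cdot P_{v_0}\nu+|x\cdot v_0||\nu\cdot v_0|$ and
use Eq.~\eqref{eq:slices}. Boundary points in $T_0$ have
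$|x\cdot v_0|\ge\eta/2$, so both claims hold. It also follows that
$A$, and hence each $A_j$, is star-shaped with respect to the origin.

Assume the claims for $j-1$, and let $(x,\nu)\in\cN(A_j)$. The
cylinder $T_j$ is a union of lines parallel to $v_j$ and contains
$T_{j-1}\cap B_R$. If $x\notin T_j$, then all its parents lie outside
$T_{j-1}$, and Lemma~\ref{lem:rules}(a) gives Eq.~\eqref{eq:out}.

Now let $x\in T_j$. Each parent has
$|P_{v_{j-1}}x_i|\le\eps_j+R\tau_j\le\eta/2$ and $|x_i|\ge\eta$, hence
$|x_i\cdot v_{j-1}|\ge\eta/2$. A parent outside $T_{j-1}$ therefore
satisfies $x_i\cdot\nu_i\ge c$, by Eq.~\eqref{eq:out} and
Lemma~\ref{lem:rules}(c). Thus Eq.~\eqref{eq:in} for $j-1$ holds for
all parents, and Lemma~\ref{lem:rules}(a) gives
$$
x\cdot\nu\ \ge\ c\,|\nu\cdot P_{v_j}w|\qquad(w\in W_{j-1}\cap B)\,.
$$
We also have $x\cdot\nu\ge c|\nu\cdot v_j|$. To see this, assume that
$\nu\cdot v_j\ne0$. The line through $x$ meets $B_\eta$ in a chord of
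length at least $\eta$, so $|x_m-x_1|\ge\eta$. It meets $T_{j-1}$ in a
set of diameter at most $2\eps_{j-1}/\tau_j<\eta$. Some parent thus
lies outside $T_{j-1}$, and Lemma~\ref{lem:rules}(b) applies. Since
$W_j=P_{v_j}W_{j-1}+\RR v_j$, the two bounds yield Eq.~\eqref{eq:in}.
\end{proof}

For the equator, we use directions that are almost tangent to it.

\begin{lem}\label{lem:chain}
Given $\eps,R>0$ and a unit vector $u_0$, there exist $\gamma>0$ and
unit vectors $u_1,\dots,u_{n-1}$ with $u_j\cdot u_{j-1}\ne0$ such that
the following holds. If $y_0,\dots,y_{n-1}\in B_R$ satisfy
$y_j-y_{j-1}\in\RR u_j$ for $j\ge1$ and $|y_j\cdot u_j|\le\gamma$ for
$j\ge0$, then $|y_{n-1}|<\eps$.
\end{lem}

\begin{proof}
Complete $u_0$ to an orthonormal basis. The product of the
corresponding projections vanishes. Perturb the new vectors slightly
so that consecutive ones are not orthogonal and
$\|P_{u_{n-1}}\dots P_{u_0}\|\le\eps/(2R)$. Since
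$|y_0-P_{u_0}y_0|\le\gamma$ and $|y_j-P_{u_j}y_{j-1}|\le\gamma$, we
get $|y_{n-1}|\le\eps/2+n\gamma$.
\end{proof}

The statement that lends itself to induction allows the volume to be
small.

\begin{lem}\label{lem:dichotomy}
Let $n\ge1$ and $\eps,R>0$. There are $\rho>0$ and a sequence of
$2n^2-1$ directions that transforms every non-empty compact subset of
$B_R$ into a set that is star-shaped with respect to the origin, and
is either contained in $B_\eps$ or star-shaped with respect to
$B_\rho$.
\end{lem}

\begin{proof}
For $n=1$, one symmetrization produces a centered interval. Let
$n\ge2$, and assume the lemma in dimension $n-1$. Since $R$ is
arbitrary and the conclusion passes to decreasing intersections, it
suffices to treat polyhedra. We proceed in four stages, and always
call the current set $A$.

\smallskip
{\em Stage 1} ($2n$ steps). Symmetrize along the coordinate
directions. The set then contains, with each of its points $x$, the
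box $\prod_a[-|x_a|,|x_a|]$. It is therefore star-shaped with respect
to the origin, and remains so. For any $\eta>0$, either
$B_\eta\subset A$, or $A\subset\{\min_a|x_a|<\eta\}$.

Next, symmetrize along $u_0=n^{-1/2}(1,\dots,1)$ and the directions
$u_1,\dots,u_{n-1}$ from Lemma~\ref{lem:chain}. In the second case,
the chords parallel to $u_0$ have length at most $2n^{3/2}\eta$.
Since consecutive directions are not orthogonal, it follows inductively
that after the step along $u_j$ the set lies in a slab
$\{|x\cdot u_j|\le C\eta\}$, with $C$ independent of $\eta$. Fix
$\eta\le\min\{R,\gamma/C\}$. Every point of the final set is the end
of a chain as in Lemma~\ref{lem:chain}, so the set lies in $B_\eta\cup B_\eps$;
more precisely, it lies in $B_\eps$, and it stays there under all
later steps. From now on we may assume that $B_\eta\subset A$.

\smallskip
{\em Stage 2} ($2(n-1)^2-1$ steps). Let $v_0$ be the last direction
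used, and take $\eps_0$ from Lemma~\ref{lem:axis}. Apply the
directions in $v_0^\perp$ that the inductive hypothesis provides for
$\eps_0$ and $R$. They act separately on each slice perpendicular to
$v_0$, and they preserve the property $S_{v_0}A=A$. Afterwards every
non-empty slice is star-shaped about its point on the axis $\RR v_0$,
and every slice that reaches farther than $\eps_0$ from the axis is
star-shaped with respect to a ball of fixed radius $c_0$. At a generic
point of a face with $P_{v_0}\nu\ne0$, the slice has an outer normal
in the direction of $P_{v_0}\nu$. Hence Eq.~\eqref{eq:slices} holds at
such points, and by continuity on all of $\cN(A)$.

\smallskip
{\em Stage 3} ($n-1$ steps). Symmetrize along $v_1,\dots,v_{n-1}$. By
Lemma~\ref{lem:axis}, we now have $x\cdot\nu\ge c|P_{v_{n-1}}\nu|$ on
$\cN(A)$.

\smallskip
{\em Stage 4} ($n-1$ steps). Apply Lemma~\ref{lem:chain} anew, with
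$u_0=v_{n-1}$ and with $\eta$ in place of $\eps$, and symmetrize along
the resulting directions $u_1,\dots,u_{n-1}$. By
Lemma~\ref{lem:rules}(a), we have $x\cdot\nu\ge c|P_{u_j}\nu|$ after
the step along $u_j$, for $0\le j<n$. Lemma~\ref{lem:rules}(c) gives
$$
|x\cdot u_j|\ \le\ C\,x\cdot\nu\,.
$$
For $j\ge1$, Lemma~\ref{lem:rules}(b) and the bound
$x_1\cdot\nu_1\le R$ give
$$
x_1\cdot\nu_1\ \le\
\bigl(|\nu\cdot u_j|+|P_{u_j}\nu|\bigr)\,x_1\cdot\nu_1
\ \le\ C\,x\cdot\nu\,.
$$
These constants do not depend on $A$. Suppose that a boundary element
of the final set has $x\cdot\nu<\rho$. Passing repeatedly to the first
parent, we obtain a chain $y_0,\dots,y_{n-1}=x$ with
$|y_j\cdot u_j|\le C'\rho$. If $\rho=\gamma/C'$, then $|x|<\eta$,
which is impossible for a boundary point. Thus the final set is
star-shaped with respect to $B_\rho$.

The total number of steps is $2n+2(n-1)^2-1+2(n-1)=2n^2-1$.
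\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lip}]
Apply Lemma~\ref{lem:dichotomy} with $\eps=r/2$. The symmetral has
too much volume to lie in $B_\eps$.
\end{proof}

\medskip
We turn to random directions. The construction above uses exact
orthogonality, which occurs with probability zero. We can do without
it once the set is close to a ball, because then the parents of a
boundary point can be located. Call a set {\bf $\eps$-round} if it
lies between $B_{1-\eps}$ and $B_{1+\eps}$, where $0<\eps<1$. This
property is preserved by symmetrization.

\begin{lem}\label{lem:mirror}
Let $A$ be an $\eps$-round polyhedron and $(x,\nu)\in\cN(S_uA)$. Each
parent lies within $2\sqrt\eps$ of $x$ or of $\sigma_ux$. Furthermore,
$$
\nu=\tfrac12(\xi_++\sigma_u\xi_-)\,,\qquad
\xi_+\cdot u=(\sigma_u\xi_-)\cdot u=\nu\cdot u\,,
$$
where $\xi_+$ and $\xi_-$ are nonnegative linear combinations of
normals of $A$ at points within $4\sqrt\eps$ of $x$ and of
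$\sigma_ux$, respectively.
\end{lem}

\begin{proof}
Write $x=y+tu$ and $x_i=y+t_iu$ with $y\perp u$. Then
$|t_i^2-t^2|\le4\eps$, which proves the first claim. If $\nu\perp u$,
let one of $\xi_\pm$ be $2\nu$ and the other zero. Otherwise we may
assume that $\nu\cdot u>0$, so that $t\ge0$. For an even index $j$, set
$$
\xi_+=2\sum_{i\ge j}w_i\nu_i\,,\qquad \xi_-=2\sum_{i<j}w_i\nu_i\,.
$$
The identities follow from Lemma~\ref{lem:chord}. If $|y|<1-\eps$,
choose $j$ with $t_{j-1}<0<t_j$. Then the parents with $i\ge j$ are
near $x$, and the others are near $\sigma_ux$. If $|y|\ge1-\eps$, then
$|t|$ and all $|t_i|$ are at most $2\sqrt\eps$, and any even $j\le m$
will do.
\end{proof}

\begin{lem}\label{lem:open}
There exist $\eps_1,\rho_1\in(0,1)$ and a non-empty open set of
sequences of $n^2$ directions, depending only on $n$, such that each
of these sequences makes every $\eps_1$-round polyhedron star-shaped
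with respect to $B_{\rho_1}$.
\end{lem}

\begin{proof}
We choose $n$ orthonormal bases and sets $Z_0=\RR^n,Z_1,\dots,Z_n$
such that $Z_l$ is a finite union of subspaces of dimension at most
$n-l$. Given $Z_{l-1}$, choose the $l$-th basis so that none of its
vectors is orthogonal to one of the non-zero subspaces that make up
$Z_{l-1}$. Let $Z_l$ be the union of the sets $g(Z_{l-1}\cap e^\perp)$,
where $e$ runs through this basis and $g$ runs through the sign
changes of the coordinates in this basis. Then $Z_n=\{0\}$. Let
$e_1,\dots,e_{n^2}$ be the concatenation of the bases.

If the lemma fails, then for each $i\ge2$ there are a $(1/i)$-round
polyhedron and directions $u_j$ within $1/i$ of $e_j$ for which the
final set has a boundary element with $x\cdot\nu<1/i$. By
Eq.~\eqref{eq:chord}, an element with this property has a parent with
the same property. We obtain a line of ancestors, one at each time
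$j=0,\dots,n^2$. Along a subsequence they converge to pairs of unit
vectors $(y_j,\nu_j)$ with $y_j\cdot\nu_j\le0$. By
Lemma~\ref{lem:mirror}, $y_{j-1}$ equals $y_j$ or $\sigma_{e_j}y_j$.

Let $J=ln$ with $1\le l\le n$, and let $J-n<a\le J$. We claim that
\begin{equation}\label{eq:signs}
(y_J\cdot e_a)(\nu_J\cdot e_a)\ \ge\ 0\,.
\end{equation}
Suppose, say, that $y_J\cdot e_a>0$, and let $(x,\nu)$ be the
approximating element at time $J$. Repeated use of the first identity
in Eq.~\eqref{eq:chord} shows that
$\nu\cdot P_{u_J}\dots P_{u_{a+1}}u_a$ is a positive combination of
numbers $\nu'\cdot u_a$, where $(x',\nu')$ runs through the ancestors
at time $a$. The point $x'$ is reached from $x$ by bounded moves along
$u_{a+1},\dots,u_J$, which are almost orthogonal to $u_a$. For large
$i$ we therefore have $x'\cdot u_a>0$, and so $\nu'\cdot u_a\ge0$.
Since $P_{u_J}\dots P_{u_{a+1}}u_a\to e_a$, this proves
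Eq.~\eqref{eq:signs}.

The $n$ terms in Eq.~\eqref{eq:signs} add up to $y_J\cdot\nu_J\le0$,
so they all vanish. As $\nu_J\ne0$, the vector $y_J$ is orthogonal to
a vector of the $l$-th basis. It differs from $y_{J-n}$ by a sign
change in that basis. By induction, $y_{ln}\in Z_l$ for all $l$. For
$l=n$ this contradicts $|y_{n^2}|=1$.
\end{proof}

We will also need the shell that contains the boundary to shrink
faster than any power of $k$. The following auxiliary estimate for the
moment of inertia is enough for that purpose. This functional is a
standard tool in convergence proofs, see for example~\cite{V,CD}.

\begin{lem}\label{lem:inertia}
For compact sets $A$ of volume $\omega_n$, let
$I(A)=\int_A|x|^2\,dx-\int_B|x|^2\,dx$. If $U$ is uniformly
distributed on $\Sph$, then $\EE\, I(S_UA)\le(1-\frac1n)I(A)$.
\end{lem}

\begin{proof}
Let $A_y\subset\RR$ be the section of $A$ over $y\in u^\perp$, and
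$\ell(y)$ its measure. Among sets of measure $\ell$, an interval
minimizes $\iint|s-t|\,ds\,dt$, with value $\ell^3/3$. Hence
\begin{align*}
\int_{S_uA}|x|^2\,dx
&\ =\ \int_A|P_ux|^2\,dx+\frac1{12}\int_{u^\perp}\ell(y)^3\,dy\\
&\ \le\ \int_A|P_ux|^2\,dx
+\frac14\int_{u^\perp}\iint_{A_y\times A_y}|s-t|\,ds\,dt\,dy\,.
\end{align*}
Averaging over $u$ and using polar coordinates gives
$$
\EE\int_{S_UA}|x|^2\,dx\ \le\ \Bigl(1-\frac1n\Bigr)\int_A|x|^2\,dx
+\frac1{2n\omega_n}\iint_{A\times A}|x-z|^{2-n}\,dx\,dz\,,
$$
with equality for $A=B$. By the Riesz rearrangement
inequality~\cite[Theorem 3.7]{LL}, the last integral is largest for
$B$. Subtract the identity for $B$.
\end{proof}

To follow slopes together with their directions, we use {\bf frames},
that is, pairs $(x,\theta)$ of orthogonal unit vectors. The group
$O(n)$ acts transitively on frames. Let $\mu$ be the invariant
probability measure, and $\|\cdot\|$ the norm of $L^2(\mu)$. A random
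reflection has a spectral gap: there is $\gamma_n>0$ such that
\begin{equation}\label{eq:gap}
\EE\,\bigl\|\tfrac12(f+f\circ\sigma_U)\bigr\|^2\ \le\
\|f\|^2-\gamma_n{\rm Var}_\mu(f)\,.
\end{equation}
We recall the standard argument. The left side equals
$\langle f,Tf\rangle$ for the self-adjoint Markov operator
$Tf=\frac12\EE(f+f\circ\sigma_U)$. Every rotation is a product of $2n$
reflections, so by Sard's theorem the product map
$(\Sph)^{2n}\to SO(n)$ is a submersion somewhere. The law of a product
of $2n$ random reflections thus dominates a multiple of Haar measure on
an open set. Since $SO(n)$ is compact and connected, some convolution
power does so on all of $SO(n)$. Consequently a power of $T$ dominates
a positive multiple of integration against $\mu$, and $T$ has norm
less than one on functions of mean zero.

The next lemma is the core of the proof of Theorem~\ref{thm:random}.

\begin{lem}\label{lem:block}
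For each $\beta_0\ge1$ there exist $\alpha\in(0,\frac14)$ and $c,C>0$,
depending only on $n$ and $\beta_0$, with the following property. Let
$m\ge1$, and let $A$ be an $\eps$-round polyhedron with
$\Lambda(A)\le\beta\le\beta_0$ and $\sqrt\eps\le c\beta/m$. Then its
random symmetrals $A_j=S_{U_j}\dots S_{U_1}A$ satisfy
$$
\PP\bigl(\Lambda(A_m)>(1-\alpha)\beta\bigr)\ \le\ Ce^{-c\beta m}\,.
$$
\end{lem}

\begin{proof}
We may assume that $\beta m\ge1$. We will choose a small $\kappa>0$
depending on $n$ and $\beta_0$, then $\alpha$ small in terms of
$\kappa$, and finally $c$. Set
$$
b=(1+\alpha)\beta\,,\qquad\delta=\alpha^2\beta\,,\qquad
\delta_j=\delta-4j\sqrt\eps\,.
$$
For small $c$ we have $\delta_j\ge\delta/2$ for $j\le m$, and
$\eps\le\delta/4$.

Let $x$ be a unit vector, and let $(x',\nu)\in\cN(A_j)$ with
$|x'-x|\le\delta_j$. Since $\Lambda(A_j)\le\beta$, the angle between
$\nu$ and $x$ is at most $\arctan\beta+2\delta\le\arctan b$. Thus
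$\nu$ is a positive multiple of $x+bz$ for a unique $z\perp x$ with
$|z|\le1$. Let $K_j(x)$ be the convex hull of all slopes $z$ that
arise in this way. It is non-empty.

For a unit vector $u$, write $q=(x+b\theta)\cdot u$ and consider the
disjoint sets of frames
\begin{align*}
D_u&=\{(x,\theta):|q|\le2\kappa b\}\,,\\
F_u&=\{(x,\theta):|q|>2\kappa b,\ |x\cdot u|>\delta,\
q\,(x\cdot u)<0\}\,.
\end{align*}
Both are invariant under $\sigma_u$. Define functions $V_j$ on frames,
with values in $[0,1]$, by $V_0=0$ and
$$
V_j=\begin{cases}
1 & \text{on } F_u\,,\\
\min\{V_{j-1},V_{j-1}\circ\sigma_u\} & \text{on } D_u\,,\\
\frac12(V_{j-1}+V_{j-1}\circ\sigma_u) & \text{elsewhere}\,,
\end{cases}
\qquad\text{where } u=U_j\,.
$$

\smallskip
{\em A bound on the slopes.} We claim that for every frame and every
$j\le m$,
\begin{equation}\label{eq:barrier}
4-|z+\theta|^2\ \ge\ \kappa^2\,V_j(x,\theta)^2\qquad(z\in K_j(x))\,.
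\end{equation}
This is clear for $j=0$. Assume it for $j-1$, and let $u=U_j$. By
convexity, it suffices to consider the slope $z$ of a single boundary
element $(x',\nu)$. If $|z-\theta|\ge\kappa$, the claim follows from
the parallelogram law. Otherwise $q'=(x+bz)\cdot u$ satisfies
$|q'-q|<\kappa b$. In that case the frame cannot lie in $F_u$, since
there $\nu\cdot u$ and $x'\cdot u$ would have opposite signs.

Lemma~\ref{lem:mirror} provides $z_+\in K_{j-1}(x)$,
$z_-\in\sigma_uK_{j-1}(\sigma_ux)$, and $\lambda_\pm\ge0$ such that
$$
x+bz=\lambda_+(x+bz_+)+\lambda_-(x+bz_-)\,,\qquad
2\lambda_\pm(x+bz_\pm)\cdot u=q'\,.
$$
In particular, $\lambda_++\lambda_-=1$ and
$z=\lambda_+z_++\lambda_-z_-$. Let $V_+$ and $V_-$ be the values of
$V_{j-1}$ at $(x,\theta)$ and at $(\sigma_ux,\sigma_u\theta)$. By the
inductive hypothesis,
\begin{equation}\label{eq:variance}
4-|z+\theta|^2\ \ge\ \kappa^2(\lambda_+V_+^2+\lambda_-V_-^2)
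+\lambda_+\lambda_-|z_+-z_-|^2\,.
\end{equation}
This proves the claim on $D_u$. Outside $D_u$ we have $|q'|>\kappa b$.
Substituting $z_+=z+\lambda_-(z_+-z_-)$ into
$2\lambda_+(x+bz_+)\cdot u=q'$ gives
$$
(\lambda_--\lambda_+)\,q'=2b\,\lambda_+\lambda_-\,(z_+-z_-)\cdot u\,.
$$
Since $4\lambda_+\lambda_-\le1$, the last term of
Eq.~\eqref{eq:variance} is at least $\kappa^2d^2$, where
$d=\lambda_+-\lambda_-$. On the other hand,
$$
\lambda_+V_+^2+\lambda_-V_-^2\ \ge\ \lambda_+\lambda_-(V_++V_-)^2
\ =\ (1-d^2)V_j^2\ \ge\ V_j^2-d^2\,.
$$
This completes the proof of Eq.~\eqref{eq:barrier}.

\smallskip
{\em The mean of $V_j$.} The probabilities $p_D$ and $p_F$ that a
given frame lies in $D_U$ or in $F_U$ do not depend on the frame. The
hyperplane $U^\perp$ separates $x$ from $x+b\theta$ with probability
$\pi^{-1}\arctan b$. Therefore
$$
p_D\le C_n\kappa b\,,\qquad
p_F\ge\pi^{-1}\arctan b-C_n(\kappa b+\delta)\,.
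$$
For small $\kappa$ and $\alpha$ we obtain $p_F-p_D\ge c\beta$ and
$p_D\le\gamma_n/8$. Let $Y_j=\int(1-V_j)\,d\mu$. Bounding a maximum by
a sum on $D_u$, we find
$$
Y_j\ \le\ Y_{j-1}-\int_{F_u}(1-V_{j-1})\,d\mu
+\int_{D_u}(1-V_{j-1})\,d\mu\,.
$$
Hence $\EE(Y_j\,|\,U_1,\dots,U_{j-1})\le(1-c\beta)Y_{j-1}$. Let
$m_1=\lfloor m/2\rfloor$, and let $\mathcal G$ be the event that
$Y_j\le1/4$ for $m_1\le j\le m$. The maximal inequality for
nonnegative supermartingales gives
\begin{equation}\label{eq:G}
\PP(\mathcal G^c)\ \le\ 4\,\EE\, Y_{m_1}\ \le\ Ce^{-c\beta m}\,.
\end{equation}

\smallskip
{\em The small values of $V_j$.} Let $f_j=(\frac12-V_j)_+$. Outside
$D_u$ we have $f_j\le\frac12(f_{j-1}+f_{j-1}\circ\sigma_u)$, and on
$D_u$ we have $f_j^2\le f_{j-1}^2+f_{j-1}^2\circ\sigma_u$. If
$Y_{j-1}\le1/4$, then $f_{j-1}$ vanishes on a set of measure at least
$1/2$, so its variance is at least $\frac12\|f_{j-1}\|^2$. In that
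case Eq.~\eqref{eq:gap} yields
$$
\EE\bigl(\|f_j\|^2\,\big|\,U_1,\dots,U_{j-1}\bigr)\ \le\
\bigl(1-\tfrac{\gamma_n}2+2p_D\bigr)\|f_{j-1}\|^2\ \le\
\bigl(1-\tfrac{\gamma_n}4\bigr)\|f_{j-1}\|^2\,.
$$
Iterating from $m_1$ to $m$, we obtain
\begin{equation}\label{eq:f}
\EE\bigl(1_{\mathcal G}\|f_m\|^2\bigr)\ \le\ e^{-\gamma_nm/8}\,.
\end{equation}

\smallskip
{\em Conclusion.} Suppose that $\Lambda(A_m)>(1-\alpha)\beta$. Since
$\eps\le c^2\beta^2$, Eq.~\eqref{eq:lip} shows that
$\Lip(A_m)>(1-2\alpha)\beta$ if $c$ is small. So there are
$(x',\nu)\in\cN(A_m)$ and a frame $(x_0,\theta_0)$ with
$x_0=x'/|x'|$ such that $\nu$ is a positive multiple of
$x_0+s\theta_0$, where $(1-2\alpha)\beta\le s\le\beta$. The frames
with $|x-x_0|\le\delta/4$ and $|\theta-\theta_0|\le\alpha$ form a set
of measure at least $c\beta^{n-1}$. For each of them, $\nu$ determines
a slope $z\in K_m(x)$ with $|z-\theta|\le C'\alpha$, where $C'$
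depends only on $\beta_0$. Eq.~\eqref{eq:barrier} then gives
$\kappa^2V_m^2\le4C'\alpha$, and so $f_m\ge1/4$ on these frames if
$\alpha$ is small. Thus $\|f_m\|^2\ge c\beta^{n-1}\ge c\,m^{1-n}$. By
Eqs.~\eqref{eq:G} and~\eqref{eq:f}, this has probability at most
$Ce^{-c\beta m}+Cm^{n-1}e^{-\gamma_nm/8}$. Since $\beta\le\beta_0$,
the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Scale so that $r=1$, and assume first that $A$ is a polyhedron. We may
take $k$ large and $\beta k\ge1$.

By \cite[Corollary 3]{BC}, the expected Hausdorff distance between
$\partial A_j$ and $\partial B$ is at most
$C(n,R)\,j^{-1/(n+1)}$. A set of volume $\omega_n$ whose boundary lies
in a sufficiently thin shell around $\partial B$ is $\eps_1$-round.
Hence there is $j_0=j_0(n,R)$ such that $A_{j_0}$ is $\eps_1$-round
with probability at least $1/2$. With a fixed positive probability,
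the next $n^2$ directions lie in the open set from
Lemma~\ref{lem:open}. If both events occur, then all later symmetrals
lie in $B_2$ and satisfy $\Lambda\le\beta_0:=2/\rho_1$. This
experiment can be repeated every $j_0+n^2$ steps, whatever the earlier
outcomes. It therefore succeeds by the time
$k_1=\lfloor k/2\rfloor$ with probability at least $1-Ce^{-ck}$.

By Lemma~\ref{lem:inertia} and Markov's inequality, we also have
$I(A_{k_1})\le e^{-ck}$ with probability at least $1-Ce^{-ck}$. Note
that $I(A)=\int_{A\bigtriangleup B}\bigl||x|^2-1\bigr|\,dx$. If a set
in $B_2$ with $\Lambda\le\beta_0$ is not $\eps$-round, then by the
Lipschitz bound on its profile, its symmetric difference with $B$
contains a ball of radius $c\eps$ at distance at least $c\eps$ from
$\partial B$. In that case $I\ge c\eps^{n+1}$. We conclude that,
outside an event of probability $Ce^{-ck}$, the set $A_{k_1}$ has
$\Lambda\le\beta_0$ and is $\eps$-round with $\eps=Ce^{-ck}$.

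Take $\alpha$ from Lemma~\ref{lem:block}, applied with $2\beta_0$ in
place of $\beta_0$. Set
$$
b_i=(1-\alpha)^{-i}\beta\,,\qquad
m_i=\lfloor a(1-\alpha)^{i/2}k\rfloor\qquad(i\ge1)\,,
$$
where $a>0$ is a constant so small that $\sum m_i\le k/2$. Let $J$ be
the first index with $b_J\ge\beta_0$. After time $k_1$, use
consecutive blocks of $m_J,m_{J-1},\dots,m_1$ steps. Since
$b_i\ge1/k$ and $m_i\le k$, the condition on $\eps$ in
Lemma~\ref{lem:block} holds for large $k$. The probability that some
block fails to reduce the bound on $\Lambda$ from $b_i$ to
$(1-\alpha)b_i$ is at most
$$
\sum_{i=1}^J Ce^{-cb_im_i}\ \le\
C'\sum_{i\ge1}\exp\bigl(-ca(1-\alpha)^{-i/2}\beta k\bigr)\ \le\
C''e^{-ca\beta k}\,.
$$
(The bound for a block with $m_i=0$ is trivial.) This proves
Eq.~\eqref{eq:random} for polyhedra.

For a compact set, let $A^i$ be the approximating polyhedra. Their
volumes converge to that of $A$, and $A^i_k$ decreases to $A_k$. Since
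star-shapedness passes to decreasing intersections,
$\Lambda(A_k)\le\liminf_i\Lambda(A_k^i)$, and Fatou's lemma gives
Eq.~\eqref{eq:random}. The last two assertions follow from the
monotonicity of $\Lambda(A_k)$ and by integration over $\beta$.
\end{proof}

\medskip
It remains to show that the rate cannot be improved. We no longer work
with polyhedra. The last lemma says that away from the equator,
symmetrization is close to averaging.

\begin{lem}\label{lem:linear}
Fix $0<\beta\le1/2$, and let $H>0$ be sufficiently small in terms of
$\beta$. Let $A$ have a profile $h$ with $0\le h\le H$, assume that
$\Lambda(A)\le2\beta$, and let $h'$ be the profile of $S_uA$. If
$\phi(s)=(s/H)^2$ or $\phi(s)=(1-s/H)^2$, then for all $z\in\Sph$,
$$
\phi(h'(z))\ \le\ \tfrac12\phi(h(z))+\tfrac12\phi(h(\sigma_uz))
+\min\Bigl\{1,\frac{45\beta^2}{(z\cdot u)^2}\Bigr\}\,.
$$
\end{lem}

\begin{proof}
Since $0\le h'\le H$, we may assume that $t=z\cdot u\ge6\beta$. The
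line through $y=e^{h'(z)}z$ parallel to $u$ meets the shell
$\{1\le|x|\le e^H\}$ in two segments of length $O(H/\beta)$, which
contain $y$ and $\sigma_uy$. On these segments, the derivative of
$\Phi(x)=\log|x|-h(x/|x|)$ along $u$ is within $3\beta$ of $t$ and of
$-t$, respectively. The same holds with $h'$ in place of $h$. Thus the
line meets $S_uA$ in $[\sigma_uy,y]$, and it meets $A=\{\Phi\le0\}$ in
a translate $[\sigma_uy+su,y+su]$. Evaluating $\Phi$ at the endpoints
gives
$$
h'(z)-h(z)+s(t+\vartheta_+)=0\,,\qquad
h'(z)-h(\sigma_uz)-s(t+\vartheta_-)=0
$$
with $|\vartheta_\pm|\le3\beta$. Eliminating $s$, we find that
$h'(z)=(\frac12+\lambda)h(z)+(\frac12-\lambda)h(\sigma_uz)$, where
$|\lambda|\le3\beta/t$. Finally, two numbers $p\pm d$ in $[0,1]$
satisfy
$$
(p+2\lambda d)^2\ \le\ p^2+4|\lambda d|+\lambda^2\ \le\
\tfrac12(p+d)^2+\tfrac12(p-d)^2+5\lambda^2\,.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
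Let $\beta=a/k$, where $a\in(0,\frac12]$ depends only on $n$ and is
chosen below. Let $\delta>0$ be small in terms of $n$, $k$, and
$\eps$. Distances $d(\cdot,\cdot)$ on the sphere are geodesic. All
initial profiles below are $\beta$-Lipschitz with values in
$[0,C(k)\delta]$. By Eq.~\eqref{eq:lip}, the corresponding sets and
their symmetrals have $\Lambda\le2\beta$, and they lie between $B$ and
$B_{1+\eps}$. For a profile $h$, we write $h_k$ for the profile after
$k$ steps. We first build an example for given directions, and then
combine these examples into one set.

\smallskip
{\em Given directions.} Fix $u_1,\dots,u_k$. For $x\in\Sph$, let
$X_k=x$, and let $X_{j-1}$ be $X_j$ or $\sigma_{u_j}X_j$,
independently with equal probabilities. Then $X_0$ lies in $Gx$, where
$G$ is a set of at most $2^k$ orthogonal maps that does not depend on
$x$. Set
$$
\mathcal E(x)=\EE\sum_{j=1}^k
\min\Bigl\{1,\frac{45\beta^2}{(X_j\cdot u_j)^2}\Bigr\}\,.
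$$
The average of $\mathcal E$ over the sphere is at most $C_nk\beta$,
and we choose $a$ to make this at most $1/400$. Call $x$ {\em good} if
$\mathcal E(x)\le1/100$ and all possible values of $|X_j\cdot u_j|$
are at least $2\tau$. For a suitable $\tau=\tau(n,k)>0$, the good
points fill at least half of the sphere.

Let $x$ be good. Consider points at the distances
$s_i=100\cdot4^i\delta$ from $x$, for $0\le i\le4^k$, and let $\bar s$
be the largest of these distances. The open balls of radius $s_i/2$
about these points are disjoint. One of them therefore avoids the set
$G^{-1}Gx$, which has at most $4^k$ elements. We obtain a point $x'$
and a scale $s\in[100\delta,\bar s]$ such that $d(x,x')=s$ and
$d(Gx,Gx')\ge s/2$. For small $\delta$, we have
$\mathcal E(x')\le1/25$. Consider the profile
$$
h=\beta\psi\,,\qquad \psi=\min\{s/2,\ d(\cdot,Gx)\}\,.
$$
It vanishes on $Gx$ and takes its maximum $H=\beta s/2$ on $Gx'$.
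Iterating Lemma~\ref{lem:linear} gives
$(h_k(x)/H)^2\le\mathcal E(x)$ and
$(1-h_k(x')/H)^2\le\mathcal E(x')$. Hence
\begin{equation}\label{eq:model}
h_k(x')-h_k(x)\ \ge\ 0.35\,\beta s\,.
\end{equation}

\smallskip
{\em Stability of the example.} Let $\tilde h$ be another
$\beta$-Lipschitz profile, with values in $[0,\beta(\bar s+\delta)]$.
We claim that there is $M=M(n,k)$ such that if
$|\tilde h-h|\le3\beta\delta$ on the $M\delta$-neighborhood of $Gx$,
then $|\tilde h_k-h_k|\le3\beta\delta$ at $x$ and $x'$. Indeed, the
hypothesis says that near the points of $Gx$, each of the two sets is
contained in the other one dilated by $e^{3\beta\delta}$. All
boundaries involved lie in a shell of width $C(k)\delta$. A line
parallel to $u$ through a point $y$ of this shell with
$|y\cdot u|\ge\tau$ meets the shell only within $C'(k)\delta/\tau$ of
$y$ and of $\sigma_uy$. So if such an inclusion holds near $X_j$ and
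near $\sigma_{u_j}X_j$ before the $j$-th step, then it holds near
$X_j$ afterwards, on a neighborhood whose radius is smaller by
$C''(k)\delta/\tau$. The claim follows after $k$ steps.

We may also perturb the directions. Since $S_u$ is monotone and
commutes with dilations, it does not increase the uniform distance
between profiles. A rotation $Q$ by an angle $\vartheta$ changes our
profiles by at most $2\beta\vartheta$, and $S_{Qu}=QS_uQ^{-1}$. Moving
each direction by at most $\delta/k$ thus changes $\tilde h_k$ by at
most $4\beta\delta$. For all such directions, Eq.~\eqref{eq:model}
yields
\begin{equation}\label{eq:slope}
\tilde h_k(x')-\tilde h_k(x)\ \ge\ 0.35\,\beta s-14\beta\delta
\ \ge\ \tfrac15\beta\,d(x,x')\,.
\end{equation}

\smallskip
{\em One set for all directions.} Let $Z$ be a maximal
$\delta$-separated subset of the sphere, and let $\zeta_z$, for
$z\in Z$, be independent and uniformly distributed on $[0,\bar s]$.
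The random profile
$$
\tilde h(y)=\beta\min_{z\in Z}\bigl(\zeta_z+d(y,z)\bigr)
$$
is $\beta$-Lipschitz with values in $[0,\beta(\bar s+\delta)]$, and
the minimum is attained within distance $\bar s+\delta$ of $y$. Fix
directions and a good point $x$, with the function $\psi$ constructed
above. Consider the event that $|\zeta_z-\psi(z)|\le\delta$ for all
$z\in Z$ within distance $M\delta+\bar s+\delta$ of $Gx$. Since $\psi$
is $1$-Lipschitz, this event implies that
$|\tilde h-\beta\psi|\le3\beta\delta$ on the $M\delta$-neighborhood of
$Gx$. It involves a number of variables that is bounded in terms of
$n$ and $k$, so its probability is at least $p=p(n,k)>0$.

A given good point shares variables only with good points in a set of
measure at most $C(n,k)\delta^{n-1}$. We can therefore select
$c(n,k)\delta^{1-n}$ good points whose events are independent. The
probability that none of these events occurs is at most
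$\exp(-c'(n,k)\delta^{1-n})$. Every sequence of $k$ directions lies
within $\delta/k$, term by term, of a member of a fixed family of at
most $(C_nk/\delta)^{k(n-1)}$ sequences. For small $\delta$, a union
bound gives a single $\tilde h$ for which one of the events occurs for
each sequence in the family. By Eq.~\eqref{eq:slope}, the set with
this profile satisfies the theorem with $c_n=a/5$.
\end{proof}

Together, the last two theorems determine the order of the number of
steps needed to reach a given slope.

\begin{cor}
Fix $n\ge2$ and $R>1$, and consider the compact subsets of $B_R$ of
volume $\omega_n$. The least $k$ such that each of them can be brought
to $\Lip\le\beta$ by $k$ Steiner symmetrizations is of exact order
$1/\beta$ as $\beta\to0$. There is no $k$ such that each of them can
be made convex by $k$ Steiner symmetrizations.
\end{cor}

\begin{proof}
For $k$ a large multiple of $1/\beta$, the right side of
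Eq.~\eqref{eq:random} is less than one. The lower bound follows from
Theorem~\ref{thm:lower} after rescaling. A convex set between $B$ and
$B_{1+\eps}$ has $\Lambda^2\le2\eps+\eps^2$, so the symmetrals in
Theorem~\ref{thm:lower} are not convex when $\eps$ is small.
\end{proof}

Two questions about the dimension remain open. The smallest number of
steps that can replace $N$ in Theorem~\ref{thm:lip} lies between $n$
and $2n^2-1$, and we do not know whether it grows linearly. Also, the
proof of Theorem~\ref{thm:random} waits for the rare event described
in Lemma~\ref{lem:open}. We do not know whether random directions
produce a Lipschitz boundary after a number of steps that is
polynomial in $n$.

\end{document}
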